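\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\DeclareMathOperator{\KS}{C}
\DeclareMathOperator{\CN}{CN}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Muchnik's Theorem and Optimal Language Compression\\ in Nondeterministic Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every element of a set $A$ of $n$-bit strings has a description of length $\log|A|+O(\log n)$ that can be decoded in nondeterministic polynomial time with access to $A$. The excess term is optimal up to a constant factor. The bounds of Buhrman, Lee and van Melkebeek were $O((\sqrt{\log|A|}+\log n)\log n)$ for nondeterministic decoders and $O(\log^3n)$ for Arthur--Merlin decoders. The description is found, with inverse polynomial probability, by a polynomial-time algorithm that knows only a bound on the size of $A$. This gives a polynomial-time version of Muchnik's conditional complexity theorem with its original logarithmic precision and a decoder that uses no random bits. The main tool is an extractor with a long seed whose exceptional inputs have short certificates.
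\end{abstract}

\section{Muchnik's Theorem with Time Bounds}

We write $\KS(u|v)$ for conditional Kolmogorov complexity and $\KS^t(u|v)$ for its version with time bound $t$. Muchnik~\cite{Mu} proved that for every $n$-bit string $a$ and every $b$ there is a string $p$ of length $\KS(a|b)+O(\log n)$ such that $\KS(a|b,p)$ and $\KS(p|a)$ are both $O(\log n)$. Musatov, Romashchenko and Shen~\cite{MRS} studied what remains of this under resource bounds. For polynomial time they obtained precision $O(\log^3n)$, with $a$ recovered by an Arthur--Merlin protocol.

Let $\CN^t(u|v)$ be the length of a shortest nondeterministic program that, on input $v$, stops within $t$ steps on all branches, prints $u$ on some branch, and prints no other string on any branch.

\begin{theorem}\label{muchnik}
There are a probabilistic polynomial-time algorithm $\Enc$ and a constant $c$ with the following property. Let $|a|=n\ge2$ and $\KS^t(a|b)<k\le n$. Then $p=\Enc(a,k)$ has length at most $k+c\log n$, and with probability at least $n^{-c}$
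$$\CN^{(n+t+|b|)^c}(a|b,p)\le c\log(n+t).$$
\end{theorem}

The theorem follows from a statement about arbitrary sets. Call a nondeterministic oracle algorithm \emph{positive} if it abandons a branch as soon as the oracle answers ``no''.

\begin{theorem}\label{main}
There are a probabilistic polynomial-time algorithm $\Enc$, a positive algorithm $\Dec$ and a constant $c$ with the following property. Let $n\ge2$, $k\le n$, $x\in A\subset\bits^n$ and $|A|\le2^k$. Then $p=\Enc(x,k)$ has length at most $k+c\log n$. With probability at least $n^{-c}$, the computation $\Dec^A(p)$ takes at most $n^c$ steps and $x$ is its only output.
\end{theorem}

To get Theorem~\ref{muchnik}, take $A=\{x\in\bits^n:\KS^t(x|b)<k\}$. Since $\Dec$ is positive, each of its queries can be replaced by guessing a program and running it on $b$.

\textbf{Remarks}.
1.~For every language $A$ and every $x\in A$ of length $n$ we get
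$$\CN^{\poly(n),A}(x)\le\log|A\cap\bits^n|+O(\log n).$$
If $A\in\mathrm{NP}$, no oracle is needed. The first term is necessary by counting. The second is necessary up to a constant factor, even for a language with one string of each length. The same bound holds for deterministic polynomial-time programs with an oracle in $\mathrm{NP}^A$, since they can find an accepting branch.

2.~Run $\Enc$ polynomially many times, taking its random bits from a string $z$, and apply the union bound. For most $z$ the resulting list contains a good $p$ simultaneously for all $a$ and all polynomially bounded $b$ and $t$. Thus $\KS^{\poly(n)}(p|a,z)=O(\log n)$, as in Muchnik's statement. The decoder does not see $z$.

3.~For $n$-bit strings and polynomial $t$ we get a time-bounded form of symmetry of information:
$$\KS(x)+\CN^{\poly(n)}(y|x)\le \KS^{t}(x,y)+O(\log n).$$
Indeed, let $k=\KS^t(x,y)$ and apply Theorem~\ref{main} to $A=\{y'\in\bits^n:\KS^t(x,y')\le k\}$. Only $O(2^k/|A|)$ first components have so many partners, so $\KS(x)\le k-\log|A|+O(\log n)$. For recent work on symmetry of information with nondeterminism see~\cite{GHLLO}.

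\smallskip
The problem addressed by Theorem~\ref{main} is known as \emph{language compression}. It goes back to Sipser~\cite{Si}, whose descriptions need a long random advice string. Without advice, Buhrman, Fortnow and Laplante~\cite{BFL} obtained distinguishing programs of length $2\log|A|+O(\log n)$. Length $\log|A|+O(\log n)$ was known with an oracle in $\Sigma_2^{p,A}$~\cite{BLM}, and under hardness assumptions~\cite{Zi,VZ}.

The closest earlier work is that of Buhrman, Lee and van Melkebeek~\cite{BLvM}. They obtained excess $O((\sqrt{\log|A|}+\log n)\log n)$ with nondeterminism alone and $O(\log^3n)$ with nondeterminism and randomness. The second bound is the basis of the polynomial-time result in~\cite{MRS}. Theorem~\ref{main} improves both. Encoders that do not know $A$ were studied by Bauwens and Zimand~\cite{BZ}. Theirs has excess $O(\log^2n)$ and succeeds with high probability, but its decoder is not efficient. Ours succeeds only with inverse polynomial probability. We do not construct optimal explicit extractors; the proof avoids the need for them.

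Here is the idea. A hash value of length about $k$ describes $x$ unless many elements of $A$ share it. If they do, for all hash functions in a suitable family, then $x$ is exceptional and lies in a smaller set. To recognize that set the decoder needs a random string, and including this string in the description uses up the whole saving. We therefore use the string twice: it also supplies seeds for extractors. Seeds of polylogarithmic length then cost nothing. What we need in return is an extractor with such a long seed whose exceptional inputs can be certified by examining polynomially many seeds.

In Sect.~\ref{compression} we state this property, called (CE), and derive Theorem~\ref{main} from it. In Sect.~\ref{exist} we prove (CE). In Sect.~\ref{lower} we show that the encoder in Theorem~\ref{main} cannot be made deterministic, even with logarithmic advice.

\section{Compression and Certified Extractors}\label{compression}

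Throughout, $n$ is sufficiently large and $L=\lceil\log n\rceil$. The \emph{density} of a set is its measure under the uniform distribution. All averages $\Av$ are uniform unless stated otherwise.

\subsection{Known Constructions}

We use five published results. All the functions below are computable in polynomial time; the finite fields of characteristic $2$ that they need are constructed as in~\cite{Sh}.

\textbf{(A) Dispersers}~\cite{TUZ}. There are a constant $c_0$, a number $D=\poly(n)$ and, for each $j\le n$, a function $\Gamma_j\colon\bits^n\times[D]\to\bits^j$ such that $\Gamma_j(X\times[D])$ has density greater than $1/2$ whenever $|X|\ge2^jn^{c_0}$. (To get exactly $2^j$ right vertices, merge vertices of the disperser in~\cite{TUZ}.)

\textbf{(B) Strong extractors}~\cite{GUV}. A strong $(k,\eps)$-extractor $\Ext\colon\bits^n\times\bits^d\to\bits^m$ has the following property. For every $f\colon\bits^{d+m}\to[0,1]$, fewer than $2^k$ strings $x$ satisfy
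$$\Av_vf(v,\Ext(x,v))>\Av f+\eps.$$
Such extractors exist with either of these sets of parameters:
\begin{itemize}
\item[(i)] $k=m+O(\log(1/\eps))$ and $d=O(\log n+\log k\log(k/\eps))$;
\item[(ii)] $k=2m+O(\log(n/\eps))$ and $d=O(\log(n/\eps))$.
\end{itemize}

\textbf{(C) Small-bias sets}~\cite{NN,AGHP}. For all $N$ and $\lambda>0$ there is a $\lambda$-biased family of $N$-bit strings $s_u$, indexed by strings $u$ of length $O(\log(N/\lambda))$. By Parseval's identity, for every $f\colon\bits^N\to[0,1]$ the function $z\mapsto\Av_uf(z\oplus s_u)$ has variance at most $\lambda^2$. The same holds for shorter strings $z$ and the prefixes of $s_u$.

\textbf{(D) Parvaresh--Vardy expanders}~\cite[Theorem~3.3 with $h=2$]{GUV}. For all $k,\ell\ge1$ there are functions $h_y\colon\bits^n\to\bits^{k\ell}$, indexed by $y\in\bits^\ell$, such that
$$\textstyle\sum_y|h_y(E)|\ge(2^\ell-nk)|E|\quad\text{whenever }|E|\le2^k.$$

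\textbf{(E) Incidences}. Let $Q=2^p$ with $p$ prime, and take at most $M$ points and at most $M$ lines in $\F_Q^2$. If $M\le Q^{1.9}$, there are $O(M^{3/2-\gamma_0})$ incidences, for an absolute constant $\gamma_0>0$. This is the Bourgain--Katz--Tao theorem~\cite{BKT} in the form given in~\cite{Zu}. For every $M$ there are at most $M^2/Q+M\sqrt Q$ incidences~\cite{Vi}.

\subsection{Covers and Certified Extractors}

A set is \emph{certifiable} from $T$ if a fixed positive polynomial-time algorithm with oracle $T$ accepts exactly its elements. The algorithm may receive an auxiliary string, which we will always include in the description of $x$. Certifiability is preserved under a constant number of compositions.

\begin{definition}
A $(w,m,\theta)$-\emph{cover} of $x$ is a family of sets $E_r\subset\bits^n$, indexed by $r\in\bits^w$, such that $x\in E_r$ for at least a $\theta$ fraction of all $r$, and $|E_r|\le2^m$ for all but a $\theta/4$ fraction of all $r$. The cover is certifiable if the relation $x'\in E_r$ is.
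\end{definition}

A cover with $\theta=n^{-O(1)}$ specifies $x$ by $w+m$ bits: a value of $r$ and a position in $E_r$. We will pass from one cover to another, keeping track of this sum.

\smallskip
\textbf{Statement about certified extractors (CE)}.
\emph{There are numbers $w_0\le d=O(L^2)$ and, for each $m$ with $L^5\le m\le n$, a polynomial-time function $B_m\colon\bits^n\times\bits^d\to\bits^m$ with the following property. Let $h\le2n$, let $T\subset\bits^{d+m+h}$, and let $\beta$ be a multiple of $L^{-2}$ that is at least the density of $T$. Suppose that}
$$\Pr_{r\in\bits^d,\ \rho\in\bits^h}[(r,B_m(x,r),\rho)\in T]\ge\beta+L^{-2}.$$
\emph{Then $x$ has a $(w_0+h,\ m+O(L),\ n^{-O(1)})$-cover that is certifiable from $T$ with $O(L)$ auxiliary bits.}

\smallskip
We combine (CE) with the hybrid argument, which was applied to compression in~\cite{BLvM} following Trevisan~\cite{Tr}. In our version the index of the cover serves as the seeds.

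Let $(E_r)$ be a $(w,m,\theta)$-cover of $x$. Let $G_i\colon\bits^n\times\bits^d\to\bits^{m_i}$, $i=1,\dots,t$, be functions with $td\le w$ and $\sum m_i\ge m+\log(4/\theta)$. Write $r=r_0r_1\ldots r_t$, where $r_1,\dots,r_t$ have length $d$. Let $T$ consist of all strings
$$r_0,\ (r_1,G_1(x',r_1)),\ \dots,\ (r_t,G_t(x',r_t))\qquad\text{with }x'\in E_r.$$
We call the pairs in parentheses \emph{blocks}. If the cover is certifiable and the $G_i$ are efficient, then $T$ is certifiable. Let $X_i$ be a random string of this format in which $r$ is uniform, the first $i$ outputs are computed from $x$, and the other outputs are uniform.

\begin{lemma}\label{hybrid}
There is an $i$ with the following property. Choose any fields outside the $i$th block, and fix them at random according to the distribution of $X_i$. Then with probability at least $\theta/4t$ the conditional probabilities satisfy
$$\Pr[X_i\in T]-\Pr[X_{i-1}\in T]\ge\theta/4t.$$
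\end{lemma}

\begin{proof}
We have $\Pr[X_t\in T]\ge\theta$. The indices $r$ with $|E_r|>2^m$ contribute at most $\theta/4$ to $\Pr[X_0\in T]$, and the other indices contribute at most $2^{m-\sum m_i}\le\theta/4$. So for some $i$ the unconditional difference is at least $\theta/2t$. Outside the $i$th block, $X_i$ and $X_{i-1}$ have the same distribution, and the claim follows by averaging.
\end{proof}

\subsection{Proof of the Compression Theorem}

We first reduce the size of the set to $2^{\poly(L)}$. Then we reduce the length of the strings and repeat.

Whenever the proof refers to $O(L)$ bits that depend on $A$ (a case, an index, a threshold), the encoder guesses them. This costs a factor $n^{O(1)}$ in the probability of success. It writes these bits, together with $n$ and $k$, in a header that determines the lengths of all other fields.

\begin{lemma}\label{small}
From $x$ and $k$ one can compute, in probabilistic polynomial time, a message $\mu$ that specifies a number $k'$ with $1\le k'\le L^7$ and has the following property. For every $A\ni x$ with $|A|\le2^k$, with probability $n^{-O(1)}$ the string $x$ lies in a set $E$ that is certifiable from $A$ with the help of $\mu$, and
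$$|E|\le2^{k'},\qquad|\mu|+k'\le k+O(L).$$
\end{lemma}

\begin{proof}
If $k\le L^6$, take $E=A$. Otherwise we proceed in three steps.

\textbf{Step 1: a first cover.} This step combines the distinction between light and heavy hash values~\cite{Mu,BFL} with the lower bound protocol of Goldwasser and Sipser~\cite{GS}.

Let $w=L^4$. Take a family of $w$-bit strings from (C) with $\lambda^2=1/8D$. For $x'\in\bits^n$ let $N(x')$ consist of all strings $\Gamma_w(x',u)\oplus s$, where $u\in[D]$ and $s$ is in this family. Then $|N(x')|\le D'$ for some $D'=\poly(n)$. Put $j=k-w+\lceil\log(16DD')\rceil$ and
$$F_u=\{x'\in A:\Gamma_j(x',u)=\Gamma_j(x,u)\}.$$
If $|F_u|<2^wn^{c_0}$ for some $u$, send $u$ and $\Gamma_j(x,u)$ and take $E=F_u$. This proves the lemma in that case.

Assume now that $|F_u|\ge2^wn^{c_0}$ for all $u$. For $r\in\bits^w$ define
\begin{align*}
T_r&=\{\Gamma_j(x',u):x'\in A,\ u\in[D],\ r\in N(x')\},\\
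E_r&=\{x'\in\bits^n:\Gamma_j(x',u)\in T_r\text{ for all }u\in[D]\}.
\end{align*}
Both relations are certifiable from $A$. The average size of $T_r$ is at most $2^kDD'/2^w\le2^j/16$. So $T_r$ has density at most $1/2$ for all but $1/8$ of the indices $r$, and for these indices $|E_r|<2^jn^{c_0}$ by (A).

By (A), each set $\Gamma_w(F_u\times[D])$ has density greater than $1/2$. By (C) and Chebyshev's inequality, the sets $N(x')$ with $x'\in F_u$ miss at most a $4\lambda^2$ fraction of all $r$. If $r$ is not missed, then $\Gamma_j(x,u)\in T_r$. Hence $x\in E_r$ for at least a $1-4\lambda^2D=1/2$ fraction of all $r$. We have obtained a $(w,m,1/2)$-cover with $m=j+O(L)$, and $w+m=k+O(L)$.

\textbf{Step 2: a cover with a long index.} Split $m+3$ into parts $m_1,\dots,m_t$ as follows. While the remainder is at least $2L^5$, cut off half of it, rounded down. What is finally left is $m_t$. Then $t\le L$, all parts lie between $L^5$ and $n$, and $m_t<2L^5$. For $i<t$ we have $m_{i+1}+\dots+m_t\ge m_i$.

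Apply Lemma~\ref{hybrid} with $G_i=B_{m_i}$; this is possible since $td=O(L^3)\le w$. The encoder samples the prefix $\pi$ that precedes the $i$th block, and sends it. Let $h$ be the number of bits after the $i$th block, and let $T_\pi$ be the set of continuations of $\pi$ in $T$. Given $\pi$, the probability that $X_{i-1}\in T$ is the density of $T_\pi$. With probability at least $1/8t$, the probability that $X_i\in T$ exceeds this density by at least $1/8t\ge2L^{-2}$.

So (CE) applies to $T_\pi$. It gives a $(w',m',\theta')$-cover, certifiable from $A$, with $w'=w_0+h$, $m'=m_i+O(L)$ and $\theta'=n^{-O(1)}$. Since $|\pi|+d+m_i+h=w+m+3$, we have
\begin{equation}\label{budget}
|\pi|+w'+m'\le k+O(L).
\end{equation}
If $i=t$, the encoder sends a random index of this cover. With probability at least $3\theta'/4$ the corresponding set contains $x$ and has at most $2^{m'}$ elements. As $m'\le L^7$, we are done in this case.

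\textbf{Step 3: short blocks.} If $i<t$, then $w'\ge h\ge m_i$. Take an extractor from (B)(ii) with error $\eps=\theta'/8n$, seed length $d_1=O(L)$ and output length $4d_1$. Apply Lemma~\ref{hybrid} to the new cover with
$$t'=\lceil(m'+\log(4/\theta'))/4d_1\rceil\le n$$
copies of this extractor. There are enough seeds, because $t'd_1\le m_i/4+O(L)\le w'$.

This time the encoder samples and sends all the fields outside the distinguished block, at most $w'+m'+O(L)$ bits. With probability $n^{-O(1)}$ we obtain a certifiable set $T'\subset\bits^{5d_1}$ whose density is smaller than
$$q=\Pr_v[(v,\Ext(x,v))\in T']$$
by more than $\eps$. The number $q$ has $O(L)$ bits and goes into the header. Let $E$ be the set of all $x'$ with $\Pr_v[(v,\Ext(x',v))\in T']\ge q$. It contains $x$. It is certifiable because there are polynomially many seeds $v$. By (B) it has $2^{O(L)}$ elements, and \eqref{budget} gives the bound on $|\mu|+k'$.
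\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n$ below a suitable constant, send $x$ itself. Otherwise obtain $\mu$, $k'$ and $E$ from Lemma~\ref{small}, and take the functions $h_y$ from (D) with parameter $k'$.

For a nonempty string $y$, let $E^y$ be the set of elements of $E$ that share their $h_y$-value with another element of $E$. For empty $y$ put $E^y=E$. These sets are certifiable. Since $|E^y|\le2(|E|-|h_y(E)|)$ for nonempty $y$, statement (D) gives
$$\textstyle\sum_{y\in\bits^\ell}|E^y|\le2nk'2^{k'}\quad\text{for every }\ell.$$

Choose a random string $Y$ of length $\ell^*=k'+2L+2$. Then $x\notin E^Y$ with probability at least $1/2$. By Markov's inequality, with probability at least $3/4$ all prefixes $y$ of $Y$ satisfy
$$|E^y|\le8\ell^*nk'2^{k'-|y|}.$$
Suppose that both events occur. Since $x\in E$, there is a nonempty prefix $y$ such that $x\notin E^y$ and $x\in E^{y^-}$, where $y^-$ is $y$ without its last bit. The encoder guesses the length of $y$ and sends $y$.

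Put $x'=h_y(x)$ and $A'=h_y(E^{y^-})$, with all strings padded to length $n'=L^{15}$. The set $A'$ is certifiable from $A$ and contains $x'$. Its size is at most $2^{k''}$, where $k''=k'-|y|+O(L)\le n'$. Thus
$$|\mu|+|y|+k''\le k+O(L).$$
The encoder finishes by encoding $(x',k'')$ recursively. An output that exceeds the claimed length bound is discarded.

The decoder recovers $x'$ recursively, replacing each query to $A'$ by a certification from $A$. It then guesses a string $z$, certifies that $z\in E$, checks that $h_y(z)=x'$, and prints $z$. Since $x\notin E^y$, the only possible output is $x$.

One level of the recursion adds $O(\log n)$ bits to the length. It multiplies the decoding time and the inverse of the success probability by $n^{O(1)}$. As $n'\le\sqrt n$, the totals over all levels are again $O(\log n)$ and $n^{O(1)}$.
\end{proof}

\section{Certified Extractors Exist}\label{exist}

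In this section a seed is a word of $R=O(L)$ symbols, each of $e=O(L)$ bits. A \emph{$K$-tree} is a set of seeds forming the leaves of a prefix tree in which every inner node has exactly $K$ children. For constant $K$ it has polynomially many leaves.

We first construct a function that, for every $K$-tree, works well on at least one leaf. We then show that every dense set of seeds contains many localized $K$-trees. These trees will be the certificates in (CE).

\subsection{Sorting the Information in a String}

\begin{lemma}\label{sorting}
There are a constant $K\ge2$ and a number $R=O(L)$, depending only on $n$, with the following property. For all $e=O(L)$ and $m\le n$ there is a polynomial-time function $Z\colon\bits^n\times(\bits^e)^R\to\bits^m$ such that, whenever $\KS(x|\omega)\ge m$ for a string $\omega$, every $K$-tree has a leaf $y$ with
$$\KS(Z(x,y)|\omega)\ge m-O(L^3).$$
\end{lemma}

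We apply to $x$ a sequence of bijections, determined by the symbols of $y$, that push its information to the left. The first $m$ bits of the result form $Z(x,y)$. The scheme is inspired by the sorting network of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. Its basic step is a variant of Zuckerman's point--line condenser~\cite{Zu}, modified so that \emph{any} two seeds give an incidence structure.

Let $F(i)$ be the complexity, given $\omega$, of the first $i$ bits of the current string. Put $\nu=L^2$. The seed has $O(\nu)$ bits, so at all times $F(n)\ge m-O(\nu)$. For $i\le i'$ we have
\begin{equation}\label{lipschitz}
F(i)-O(\nu)\le F(i')\le F(i)+(i'-i)+O(\nu).
\end{equation}
A step that acts separately on the two sides of position $i$ changes $F(i)$ by $O(\nu)$.

\paragraph{Comparators.}
A \emph{window} consists of three consecutive \emph{units} of $p$ bits, where $p\ge e$ is prime. Let $i_0<i_1<i_2<i_3$ be their boundaries. View the units as elements $x_1,x_2,x_3\in\F_{2^p}$, and view two consecutive seed symbols as elements $a,a'$ of the same field. The \emph{comparator} is the bijection
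$$(x_1,x_2,x_3)\mapsto(\xi_a+a'\zeta_a,\ \zeta_a,\ x_2),\qquad \xi_a=x_1+ax_2,\quad\zeta_a=x_3+ax_1x_2 .$$

\begin{lemma}\label{comparator}
There is a constant $\gamma>0$ with the following property. Given the current string and a window, one can declare at most one value of $a$ exceptional, and for each $a$ at most one value of $a'$, so that the following holds for all other values. If $F(i_0)\ge u$ and $F(i_3)\ge u+\kappa$ with $0\le\kappa\le3p$, then after the comparator
$$F(i_j)\ge u+j\kappa/3+\gamma\min(\kappa,3p-\kappa)-O(\nu)\qquad(j=1,2).$$
\end{lemma}

\begin{proof}
In this proof complexities are conditional on $\omega$ and on the bits before the window. Let $\kappa_0$ be the complexity of $(x_1,x_2,x_3)$. For $a\ne b$, direct calculation in characteristic $2$ gives
$$\zeta_a+\frac{b\,\xi_a^2}{a+b}=\xi_b\,\xi_a+\Bigl(\zeta_b+\frac{a\,\xi_b^2}{a+b}\Bigr).$$
So $(\xi_a,\zeta_a)$ encodes a point and $(\xi_b,\zeta_b)$ encodes a line through that point. Together they determine $(x_1,x_2,x_3)$.

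Let $\alpha$ be the larger of the complexities of these two pairs. We can enumerate all points and lines whose codes have complexity at most $\alpha$, and hence all their incidences. Apply (E) with $M=2^{\alpha+1}$. If $M\le2^{1.9p}$, we get $\kappa_0\le(3/2-\gamma_0)\alpha+O(L)$. Otherwise $\kappa_0\le2\alpha-p+O(L)$, that is, $\alpha\ge\frac23\kappa_0+\frac16(3p-\kappa_0)-O(L)$. So for a small constant $\gamma\le1/12$, all values of $a$ but at most one satisfy
$$\KS(\xi_a,\zeta_a)\ge\tfrac23\kappa_0+2\gamma\min(\kappa_0,3p-\kappa_0)-O(L).$$
The values of $\xi_a+a'\zeta_a$ for two different $a'$ determine $(\xi_a,\zeta_a)$. Hence, for all $a'$ but at most one, this value has complexity at least $\frac12\KS(\xi_a,\zeta_a)-O(L)$.

By the Kolmogorov--Levin formula we obtain the claim for $u=F(i_0)$ and $u+\kappa=F(i_3)$. The bound is a minimum of two affine functions of $u$ and $u+\kappa$ with nonnegative coefficients. It therefore remains true when these two numbers are replaced by lower bounds.
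\end{proof}

\paragraph{Sweeps.}
A \emph{grid} is a run of at least three units of the same length $p$. Their boundaries are the \emph{grid points}. A \emph{sweep} has three steps, one for each residue modulo $3$. A step applies comparators to all windows of the grid whose first unit has an index with that residue, using the same two fresh seed symbols for all of them. Every inner grid point lies strictly inside a window in at least one step.

\begin{lemma}\label{barrier}
Fix constants $\Lambda\ge1$ and $0<\tau\le\gamma/3\Lambda$, and let $S=\lceil\Lambda/2\gamma\tau\rceil$. Consider a grid with $\tau W\le p\le2\tau W$ for some $W>0$. Let $U$ be a smooth function on its span such that, for some $\sigma>0$,
$$\sigma\le U'\le1-\sigma,\qquad|U''|\le\Lambda\sigma/W.$$
Suppose that, up to $O(\nu)$, we have $F\ge U$ at both ends of the grid and $F\ge U-\Lambda\sigma W$ at all grid points. If no exceptional symbol occurs during $S$ sweeps, then afterwards $F\ge U-O(\nu)$ at all grid points.
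\end{lemma}

\begin{proof}
There is a constant number of steps, so we may ignore the terms $O(\nu)$. Suppose that $F\ge U-z$ at all grid points, where $z\ge0$. In each window, apply Lemma~\ref{comparator} to the lower bounds $U-z$ at its ends. Here $\min(\kappa,3p-\kappa)\ge3\sigma p$. Linear interpolation differs from $U$ by at most $\frac98p^2\Lambda\sigma/W\le\gamma\sigma p$. So every updated point satisfies $F\ge U-z+2\gamma\sigma p$. One sweep therefore replaces $z$ by $\max(0,z-2\gamma\sigma p)$, and $S$ sweeps reduce it from $\Lambda\sigma W$ to $0$.
\end{proof}

\paragraph{Proof of Lemma~\ref{sorting}.}
The constants are chosen in the order $\delta,\eps,\Lambda,\tau,S,K,c$, each depending only on the previous ones and, in the case of $c$, on the constant in $e=O(L)$.

\emph{The construction.} The phases are numbered $\phi=1,2,\dots$. Phase $\phi$ has scale $\Delta=0.9^{\phi-1}n$, and we stop as soon as $\Delta\le L^2$. Let $J$ be the set of integers $j\equiv\phi\pmod2$ with $2^j\ge\Delta$, and let $j_0=\min J$. Note that $2^{j_0}<4\Delta$. Cut the string at those positions $m\pm2^j$, $j\in J$, that lie inside it. This produces two kinds of pieces.
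\begin{itemize}
\item The \emph{central piece} is $[m-2^{j_0},m+2^{j_0}]\cap[0,n]$. For it we put $W=\Delta$.
\item A \emph{side piece} consists of the positions on one side of $m$ at distance between $2^{j-1}$ and $2^{j+1}$, where $j-1\in J$. For it we put $W=2^j$. Its \emph{target} is the position at distance $2^j$. If the target is not strictly between $0$ and $n$, the piece is left unchanged.
\end{itemize}
In each piece that is processed, take the least prime $p\ge\tau W$ and lay out as many units as fit. Start from the outer end in a side piece and from the left end in the central piece. We will have $\tau\le1/20$, so each grid has between $3$ and $8/\tau$ units. The phase performs $S$ sweeps in all pieces in parallel, with the same $6S$ seed symbols. There are $O(L)$ phases, so $R=O(L)$.

\emph{The invariant.} At the start of phase $\phi$ define the \emph{deficit}
$$g(i)=\max\{0,\ \min(i,m)-F(i)-c\phi\nu\}.$$
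It vanishes at $0$ and $n$, and we put $g(i)=0$ outside $[0,n]$. Primes will refer to values at the start of the next phase. We take $c$ so large that the extra $c\nu$ absorbs all errors $O(\nu)$ made within a phase. Below we therefore omit these errors and write $F$ for $F+c\phi\nu$.

Let $G_j=g(m-2^j)+g(m+2^j)$. We descend the given $K$-tree so that at the start of each phase
\begin{equation}\label{invariant}
\Psi=\sum_{j\in J}4^jG_j\le\delta\Delta^3.
\end{equation}
Initially $\Psi=0$. Assume \eqref{invariant}, and choose the next $6S$ symbols by a random descent in the tree. Call a piece \emph{unlucky} if a symbol is exceptional for one of its windows. This has probability at most $48S/\tau K$, which is at most $\eps$ by the choice of $K$.

\emph{Side pieces.} Let $z$ and $z_{\rm out}$ be the deficits at the inner and outer ends of the piece. By \eqref{lipschitz}, $F(i)\ge\min(i,m)-z$ throughout the piece at all times. So $g'\le z$ at the target in any case. We claim that $g'\le z_{\rm out}+z/100$ there unless the piece is unlucky.

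We may assume $z>0$. Put $\psi(s)=100^{-4(s-0.6)}$ and
$$U(i)=\min(i,m)-z_{\rm out}-z\,\psi(|i-m|/W).$$
The argument $s$ of $\psi$ lies in $[1/2,2]$. The slope of $U$ is $(z/W)|\psi'|$ in a right piece and $1-(z/W)|\psi'|$ in a left piece. By \eqref{invariant}, $z\le\delta W$. We choose $\delta\le1$ so that $\delta|\psi'|\le1/2$ on $[1/2,2]$.

At the inner end of the grid $s\le0.6$, so $\psi\ge1$ there. Thus $F\ge U$ at both ends of the grid, and $F\ge U-z$ everywhere on it. Lemma~\ref{barrier} applies with $\sigma=(z/W)\min|\psi'|$ and any sufficiently large constant $\Lambda$. Some grid point has $s\in[0.9,1]$, and there $\psi\le1/100$. Inequality \eqref{lipschitz} transfers the bound from this point to the target, which proves the claim.

Taking $\eps\le1/100$ and averaging over the descent, we get
\begin{equation}\label{side}
\Av G'_j\le G_{j+1}+G_{j-1}/50\qquad(j-1\in J).
\end{equation}

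\emph{The central piece.} Write $G=G_{j_0}$. By \eqref{lipschitz}, applied from the left end, $F(i)\ge\min(i,m)-G-4\Delta$ throughout the piece at all times. So $g'\le G+4\Delta$ in any case. Consider the hyperbola
$$U(i)=m+\tfrac12\Bigl(i-m-\sqrt{(i-m)^2+\eps^2\Delta^2}\Bigr)-G-2\tau\Delta.$$
It lies below $\min(i,m)-G-2\tau\Delta$, and within $\eps\Delta/2$ of that function. The grid stops less than $2\tau\Delta$ before the right end of the piece, so $F\ge U$ at both ends of the grid. Also $F\ge U-4\Delta$ on the grid.

Since $|i-m|\le4\Delta$, the slope of $U$ lies in $[\sigma,1-\sigma]$ for $\sigma=\eps^2/100$. Moreover $|U''|\le1/(2\eps\Delta)$. So Lemma~\ref{barrier} applies if $\Lambda\ge400/\eps^3$. Every position of the piece is less than $2\tau\Delta$ to the right of a grid point. If $\tau\le\eps/8$, we conclude that $g'\le G+\eps\Delta$ on the whole piece unless it is unlucky. Therefore
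\begin{equation}\label{centre}
\Av G'_{j_0-1}\le2G_{j_0}+10\eps\Delta.
\end{equation}

\emph{Conclusion.} The set $J'$ of the next phase is contained in $\{j_0-1,j_0+1,j_0+3,\dots\}$. Multiply \eqref{side} by $4^j$, multiply \eqref{centre} by $4^{j_0-1}<4\Delta^2$, and add. For $\eps\le\delta/300$ this gives
$$\Av\Psi'\le\Bigl(\frac12+\frac4{50}\Bigr)\Psi+40\eps\Delta^3\le\delta(0.9\Delta)^3.$$
So some descent preserves \eqref{invariant}. At the end $\Delta\le L^2$, and \eqref{invariant} and \eqref{lipschitz} give $g(m)=O(L^2)$. Restoring the term $c\phi\nu=O(L^3)$, we obtain $F(m)\ge m-O(L^3)$.\qed

\subsection{Trees in Dense Sets}

Given numbers $j_1,\dots,j_R$, say that a seed $y'$ is \emph{near} $y$ if, for each $l$, their $l$th symbols differ only in the last $j_l$ bits.

\begin{lemma}\label{dense}
Let $H\subset(\bits^e)^R\times\bits^h$ have density at least $\theta$. Put $\theta_*=\theta(12K)^{-R}$ and suppose that $2^e\ge2K/\theta_*$. Then there are $j_1,\dots,j_R$ with $\sum j_l\le2\log(1/\theta_*)$ such that the following holds for at least a $\theta_*$ fraction of the pairs $(y,\rho)$: there is a $K$-tree all of whose leaves $y'$ are near $y$ and satisfy $(y',\rho)\in H$.
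\end{lemma}

\begin{proof}
We construct sets $H=H_R,H_{R-1},\dots,H_0$ whose densities satisfy
$$\theta_{l-1}\ge\theta_l\,2^{j_l/2}/12K.$$
In particular all $\theta_l$ are at least $\theta_*$.

Suppose that $H_l$ is given. A \emph{$j$-cell} is a set of $2^j$ points that differ only in the last $j$ bits of the $l$th symbol. Call a cell \emph{rich} if it contains at least $K$ points of $H_l$. Let $\mu_j$ be the density of the union of the rich $j$-cells.

The points of $H_l$ that lie in no rich cell have density at most $K2^{-e}\le\theta_l/2$. For any other point of $H_l$, consider the smallest rich cell that contains it. The point lies in a half of this cell that is not rich, so each cell arises in this way from fewer than $2K$ points. Thus
$$\theta_l/2\le\sum_{j\ge1}2K\mu_j2^{-j}.$$
Since $\sum_{j\ge1}2^{-j/2}<3$, some $j$ satisfies $\mu_j\ge\theta_l2^{j/2}/12K$. Take it as $j_l$, and let $H_{l-1}$ be the union of the rich $j_l$-cells.

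We have $1\ge\theta_0\ge\theta_*2^{\sum j_l/2}$, which gives both numerical claims. A point of $H_0$ can be moved into $H_1$ in $K$ different ways by changing the last $j_1$ bits of its first symbol. Each of the resulting points can be moved into $H_2$ in $K$ ways by changing the last $j_2$ bits of its second symbol, and so on. This produces the required tree.
\end{proof}

\subsection{Proof of the Statement (CE)}

Lemma~\ref{sorting} loses $O(L^3)$ bits, and we can afford only $O(L)$. We repair this with two extractors that have short seeds. The first selects a small-bias shift, in the manner of Goldreich and Wigderson~\cite{GW}. The second collects the information that remains in $x$. The shift is applied to the long seed as well. Without this, the test $T$ could be much denser than average on some seeds, and their trees would certify too many strings.

\paragraph{The function $B_m$.}
Put $\eps=L^{-2}$ and $\theta_*=(\eps/2)(12K)^{-R}=n^{-O(1)}$. Choose $e=O(L)$ with $2^e\ge2K/\theta_*$, and let $w_0=Re$. We use the following ingredients.
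\begin{itemize}
\item $Z$ is the function from Lemma~\ref{sorting} with output length $m-L^5$.
\item $(s_u)$ is a family of $4n$-bit strings from (C) with $\lambda=2^{-L^4}$, so $|u|=O(L^4)$.
\item $\Ext_1$ and $\Ext_2$ are extractors from (B)(i) with error $\eps/8$ and output lengths $|u|$ and $L^5$. Their seeds $v_1,v_2$ have $O(L)$ bits.
\end{itemize}
For $y\in\bits^{w_0}$ and $\rho\in\bits^h$ put
$$P=(y,Z(x,y),\rho),\qquad O_{v_1}=P\oplus s_{\Ext_1(x,v_1)}=(\tilde y,\tilde z,\tilde\rho).$$
Here the shift is truncated to the length $N=w_0+m-L^5+h$ of $P$. Define
$$B_m\bigl(x,(\tilde y,v_1,v_2)\bigr)=\bigl(\tilde z,\Ext_2(x,v_2)\bigr).$$
This is well defined: $y$ is computed from $x$, $v_1$ and $\tilde y$, and $\tilde z$ does not depend on $\rho$ or $h$. The seed length is $d=w_0+O(L)$.

\paragraph{The cover.}
After reordering the fields, we regard $T$ as a $0$--$1$ function $T(v_1,v_2,O,V)$ with $|O|=N$ and $|V|=L^5$. Put
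$$q(x,y,\rho)=\Av_{v_1,v_2}T(v_1,v_2,O_{v_1},\Ext_2(x,v_2)).$$
For fixed $x$ and $v_1$, the map $(y,\rho)\mapsto(\tilde y,\tilde\rho)$ is a bijection. So the hypothesis of (CE) says that $\Av_{y,\rho}\,q(x,y,\rho)\ge\beta+\eps$. Hence the set
$$H=\{(y,\rho):q(x,y,\rho)\ge\beta+\eps/2\}$$
has density at least $\eps/2$. Take $j_1,\dots,j_R$ from Lemma~\ref{dense}. Since $R$ and $\sum j_l$ are $O(L)$, these numbers can be written in unary with $O(L)$ bits. Together with $\beta$, $m$ and $h$ they form the auxiliary string.

Let $E_{y,\rho}$ be the set of all $x'$ for which there is a $K$-tree whose leaves $y'$ are all near $y$ and satisfy $q(x',y',\rho)\ge\beta+\eps/2$. This family is certifiable from $T$: guess the tree and, at each of its polynomially many leaves, guess enough pairs $(v_1,v_2)$ on which $T=1$. By Lemma~\ref{dense}, $x\in E_{y,\rho}$ for at least a $\theta_*$ fraction of the pairs $(y,\rho)$.

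\paragraph{The size of the sets.}
From now on all complexities are conditional on $n,m,h$ and the full table of $T$. All but a $\theta_*/4$ fraction of the pairs $(y,\rho)$ satisfy $\KS(y,\rho)\ge w_0+h-O(L)$. We show that $|E_{y,\rho}|\le2^{m+c_1L}$ for these pairs, where $c_1$ is a sufficiently large constant. The constants in the $O$-terms below do not depend on $c_1$.

Suppose not. Then some $x'\in E_{y,\rho}$ has $\KS(x'|y,\rho)\ge m+c_1L$. Apply Lemma~\ref{sorting} to the tree that certifies $x'$. It gives a leaf $y'$ with
$$\KS(Z(x',y')|y,\rho)\ge m-L^5-O(L^3).$$
Form $P$ and $O_{v_1}$ from $x'$, $y'$ and $\rho$. The seed $y$ can be obtained from $y'$ with $O(L)$ additional bits, so the Kolmogorov--Levin formula gives
\begin{align}
\KS(P)&\ge N-O(L^3),\label{first}\\
\KS(x',y',\rho)&\ge N+L^5+c_1L-O(L).\label{second}
\end{align}
Define
$$f_1(v_1,O)=\Av_{v_2,V}T(v_1,v_2,O,V),\qquad f_2(P)=\Av_{v_1,u}f_1(v_1,P\oplus s_u).$$
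We bound $q(x',y',\rho)$ by three comparisons.

First, for every $v_1$,
$$\Av_{v_2}T(v_1,v_2,O_{v_1},\Ext_2(x',v_2))\le f_1(v_1,O_{v_1})+\eps/8.$$
Otherwise, by (B), the string $x'$ belongs to a set of at most $2^{L^5+O(L)}$ strings that is computable from $v_1$ and $O_{v_1}$. The strings $x'$, $v_1$ and $O_{v_1}$ determine $y'$ and $\rho$. We would get $\KS(x',y',\rho)\le N+L^5+O(L)$, contrary to \eqref{second} for large $c_1$.

Second,
$$\Av_{v_1}f_1(v_1,O_{v_1})\le f_2(P)+\eps/8.$$
Otherwise (B), applied to $\Ext_1$ and the function $(v_1,u)\mapsto f_1(v_1,P\oplus s_u)$, gives $\KS(x'|P)=O(L^4)$. Then $\KS(x',y',\rho)\le N+O(L^4)$, again contrary to \eqref{second}.

Third, $f_2(P)\le\beta+\eps/8$. Indeed, the mean of $f_2$ is the density of $T$, and by (C) its variance is at most $\lambda^2$. So $f_2$ exceeds its mean by more than $\eps/8$ on at most a $2^{-L^4}$ fraction of all $N$-bit strings. These strings have complexity at most $N-L^4+O(L)$, and by \eqref{first} $P$ is not among them.

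Adding the three inequalities gives $q(x',y',\rho)\le\beta+3\eps/8$. This is impossible, since $y'$ is a leaf of the tree that certifies $x'$. Thus $(E_{y,\rho})$ is a $(w_0+h,\ m+c_1L,\ \theta_*)$-cover of $x$. This proves (CE), and with it Theorems~\ref{muchnik} and~\ref{main}.\qed

\section{The Encoder Needs Randomness}\label{lower}

In the polynomial-time theorem of~\cite{MRS}, the encoder is deterministic with short advice and the decoder tosses coins. In Theorem~\ref{main} the coins belong to the encoder. For positive decoders they cannot be removed from both sides.

\begin{theorem}
Let $\Dec$ be a positive algorithm that makes at most $Q$ queries on each branch. Assign to each $x\in\bits^n$ a list of at most $D$ strings, each shorter than $n$. Then there are a set $A\subset\bits^n$ with $|A|\le DQ+1$ and an element $x\in A$ such that no $p$ in the list of $x$ has $x$ as the only output of $\Dec^A(p)$.
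\end{theorem}

\begin{proof}
Run $\Dec$ with the full oracle $\bits^n$. There are fewer than $2^n$ strings $p$ shorter than $n$, so some $x$ is not the only output of any of them. Put this $x$ into $A$, and consider each $p$ in its list. If $p$ has no output with the full oracle, then it has none with any smaller oracle. Otherwise some branch prints a string different from $x$, and we add the queries of that branch to $A$.
\end{proof}

Thus an encoder that has only polynomially many possible outputs for each $(x,k)$ cannot save even one bit in the worst case, already for sets of polynomial size.

\end{document}
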